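# A short proof of local existence for an incompressible liquid with free surface boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lindblad's theorem that the free boundary problem for the incompressible Euler equations has a smooth solution for a short time, provided the data are smooth and satisfy the Taylor sign condition. The vorticity, the dimension and the topology of the initial domain are arbitrary. We let the particles move with a delayed velocity and add a small diffusion along the boundary. The delay reduces the approximate problem to a succession of linear problems, and the diffusion absorbs the error that the delay causes in the energy estimate.

## 1. Introduction

A perfect incompressible liquid surrounded by vacuum occupies at time $t$ a bounded domain $\mathcal D_t\subset\mathbb R^n$, $n\ge2$. In $\mathcal D=\bigcup_{0\le t\le T}\{t\}\times\mathcal D_t$ its velocity $v$ and pressure $p$ satisfy Euler's equations
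$$(\partial_t+v^j\nabla_j)v+\nabla p=0,\tag{1.1}$$
$$\operatorname{div}v=0,\tag{1.2}$$
where $\nabla_j=\partial/\partial x^j$ and repeated indices are summed. On the free boundary $\partial\mathcal D=\bigcup_t\{t\}\times\partial\mathcal D_t$ the pressure vanishes and the boundary follows the flow:
$$p=0,\tag{1.3}$$
$$\partial_t+v^j\nabla_j\ \text{ is tangent to }\partial\mathcal D.\tag{1.4}$$
The initial domain and velocity are prescribed:
$$\mathcal D_t\big|_{t=0}=\mathcal D_0,\qquad v\big|_{t=0}=v_0.\tag{1.5}$$
They determine the initial pressure $p_0$ through $\triangle p_0=-(\nabla_iv_0^j)\nabla_jv_0^i$ and $p_0|_{\partial\mathcal D_0}=0$. With $\mathcal N$ the exterior unit normal, the *physical condition*, or Taylor sign condition, is
$$\nabla_{\mathcal N}\,p\le-c_0<0\quad\text{on }\partial\mathcal D_t.\tag{1.6}$$
Ebin [E] showed that the problem can be ill posed without it.

For irrotational water waves, local existence was proved by Wu [W1, W2]. With vorticity, Christodoulou and Lindblad [CL] obtained a priori bounds. These rest on a cancellation at the boundary that most approximation schemes destroy. Lindblad [L1, L2] proved existence by inverting the linearized operator with tame estimates and applying the Nash–Moser theorem. Later proofs are due to Coutand and Shkoller [CS1, CS2], Zhang and Zhang [ZZ], Shatah and Zeng [SZ], Masmoudi and Rousset [MR], Wang, Zhang, Zhao and Zheng [WZZZ], and Ifrim, Pineau, Tataru and Taylor [IPTT], among others.

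The shortest proof we know of is [CS2]. There the flow map is mollified tangentially and the smoothed nonlinear problem is solved by iteration. The uniform bounds use commutator estimates for the mollifier and an extra half derivative of the flow map, obtained from the vorticity. Gu and Wang [GW], working on magnetohydrodynamics, keep the mollifier and the iteration. They avoid the extra half derivative by using Alinhac's good unknown [A] and a nonlinear correction of the flow map equation. In [IPTT] time is discretized. Each step regularizes the surface and the velocity before moving them, and the energies of the successive domains are compared.

We prove the following theorem. It is [L2, Theorem 1.1] without the assumption that $\mathcal D_0$ is diffeomorphic to a ball.

**Theorem 1.1.** *Let $\mathcal D_0$ be a bounded domain with smooth boundary, let $v_0\in C^\infty(\overline{\mathcal D_0})$ be divergence free, and assume (1.6) at $t=0$. Then for some $T>0$ the problem (1.1)–(1.5) has a solution on $0\le t\le T$ that is smooth up to the boundary and satisfies $\nabla_{\mathcal N}p\le-c_0/2$.*

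Several of the later papers also treat data of finite regularity and uniqueness. These are not part of the theorem and we do not discuss them.

The idea of the proof is as follows. In Lagrangian coordinates the position $x$ of a particle satisfies $D_tx=v$. We replace this one equation by
$$D_tx(t)=v(t-\varepsilon)+\varepsilon Lx(t),$$
where $L$ acts on the boundary as the Laplace–Beltrami operator. On each time interval of length $\varepsilon$ we find first $x$ and then $v$ by solving linear equations in $C^\infty$.

The energy of order $k$ contains the $L^2$ norm on the boundary of $h$, the normal component of $k$ tangential derivatives of $x$. The error $v(t)-v(t-\varepsilon)$ is $O(1)$ in $H^k$ and $O(\varepsilon)$ in $H^{k-1}$, so its trace is $O(\varepsilon^{1/2})$ in $H^{k-1}$ of the boundary. It therefore adds a term of size $\varepsilon^{1/2}\|h\|_{H^1}$ to the derivative of the energy. By (1.6) the diffusion adds $-c\,\varepsilon\|h\|_{H^1}^2$, which is just enough to absorb it. Thus we need no linearized existence theory, no mollifier, no nonlinear iteration and no extra half derivative. The only results we quote are the textbook facts (A)–(D) of section 2.

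The separate ingredients are known. Estimating a vector field by its curl, its divergence and its tangential derivatives follows [CL, L1, L2]. We use the good unknown and the energy in the form of [GW], following [A, MR]. The flow map equation in [GW] is also modified by a harmonic extension, and by a diffusion along the magnetic field. The observation that parabolic smoothing of the surface gives a gain in the boundary energy, which absorbs the errors of a scheme, is used in [IPTT, Section 8]. Diffusion in the kinematic condition appears as a model of viscous damping in [DDZ]. Approximation by a delay goes back to Tonelli, and is used for viscous fluids in [CKN, BKS]. What appears to be new is the combination of the delay with the boundary diffusion.

In section 2 we solve the approximate problem and state the uniform estimate. Section 3 contains low order bounds, and section 4 two lemmas about tangential derivatives. The uniform estimate is proved in sections 5 and 6, and in section 7 we let $\varepsilon\to0$.

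## 2. Lagrangian coordinates and the approximate problem

Put $\Omega=\mathcal D_0$ and $\Gamma=\partial\Omega$. From now on all functions depend on $t$ and $y\in\overline\Omega$, and $D_t$, $\partial_a$ are the partial derivatives in these variables. Given a map $x(t,y)\in\mathbb R^n$ with $\kappa=\det(\partial x/\partial y)>0$, let $\partial y/\partial x$ be the inverse of the matrix $\partial x/\partial y$, and set
$$\nabla_i=\frac{\partial y^a}{\partial x^i}\partial_a,\qquad \operatorname{div}F=\nabla_iF^i,\qquad(\operatorname{curl}F)_{ij}=\nabla_iF^j-\nabla_jF^i,\qquad\triangle=\nabla_i\nabla_i.$$
Differentiating the inverse matrix gives
$$[D_t,\nabla_i]=-(\nabla_iu^j)\nabla_j,\qquad\text{where } u=D_tx.\tag{2.1}$$
Fix $\rho\in C^\infty(\overline\Omega)$ with $\rho<0$ in $\Omega$, and with $\rho=0$, $|\partial\rho|=1$ on $\Gamma$. Let $\nu=\nabla\rho$, so that $\mathcal N=\nu/|\nu|$ on $\Gamma$. The divergence theorem reads
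$$\int_\Omega(\operatorname{div}F)\,\kappa\,dy=\int_\Gamma\nu\cdot F\,\kappa\,d\sigma.\tag{2.2}$$

In these coordinates the problem is
$$D_tx=v,\quad D_tv=-\nabla p,\quad\operatorname{div}v=0,\quad p|_\Gamma=0,\qquad x|_{t=0}=y,\quad v|_{t=0}=v_0.\tag{2.3}$$

**Theorem 2.1.** *Under the assumptions of Theorem 1.1 there are $T>0$ and a solution $x,v,p\in C^\infty([0,T]\times\overline\Omega)$ of (2.3) such that each $x(t,\cdot)$ is an embedding of $\overline\Omega$ and $\nabla_{\mathcal N}p\le-c_0/2$ on $\Gamma$.*

To deduce Theorem 1.1, put $\mathcal D_t=x(t,\Omega)$ and transfer $v$ and $p$ to $\overline{\mathcal D}$ by the diffeomorphism $(t,y)\mapsto(t,x(t,y))$. It takes $D_t$ to $\partial_t+v^j\nabla_j$.

We use the norms
$$\|f\|_k=\|f\|_{H^k(\Omega)},\qquad\|f\|_{(j)}=\|f\|_{C^{j,1/2}(\overline\Omega)},\qquad|f|_s=\|(1-\triangle_\Gamma)^{s/2}f\|_{L^2(\Gamma)},$$
where $\triangle_\Gamma$ is the Laplace–Beltrami operator of the fixed surface $\Gamma$. The following facts are standard; see [GT, Chapters 6 and 8] and [T, Chapters 4–6 and 13].

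**(A)** Let $\mathcal A$ be a second order elliptic operator on $\overline\Omega$ with smooth real coefficients and no term of order zero. For $k\ge2$ the map $q\mapsto(\mathcal Aq,q|_\Gamma)$ is an isomorphism of $H^k(\Omega)$ onto $H^{k-2}(\Omega)\times H^{k-1/2}(\Gamma)$. For $j\ge0$,
$$\|q\|_{(j+2)}\le C\big(\|\mathcal Aq\|_{(j)}+\|q\|_{C^{j+2,1/2}(\Gamma)}\big),$$
where $C$ depends only on $\Omega$, $j$, the ellipticity constant and the $C^{j,1/2}$ norms of the coefficients.

**(B)** The heat equation on $\Gamma$ with smooth initial value and smooth source has a unique smooth solution.

**(C)** The Sobolev and Rellich embeddings hold. For $k\ge1$ and $\eta>0$,
$$|f|_{k-1/2}\le C\|f\|_k,\qquad|f|_s^2\le|f|_{s-1/2}\,|f|_{s+1/2},\qquad\|f\|_{k-1}\le\eta\|f\|_k+C_\eta\|f\|_0.$$

**(D)** (Moser's inequalities.) If $|\alpha_1|+\dots+|\alpha_r|\le m$, then
$$\|\partial^{\alpha_1}U\cdots\partial^{\alpha_r}U\|_0\le C\|U\|_{L^\infty}^{r-1}\|U\|_m.$$
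If $U$ takes values in a fixed compact set near which $\Phi$ is smooth, then $\|\Phi(U)\|_m\le C(1+\|U\|_m)$.

Let $Lf$ be the solution of $\partial_a\partial_a(Lf)=0$ in $\Omega$ with boundary value $\triangle_\Gamma(f|_\Gamma)$. For $0<\varepsilon\le1$ the approximate problem is
$$D_tx=u,\qquad\text{where } u(t)=v(t-\varepsilon)+\varepsilon Lx(t),\tag{2.4}$$
$$D_tv=-\nabla p,\tag{2.5}$$
$$\triangle p=-(\nabla_iu^j)\nabla_jv^i,\qquad p|_\Gamma=0,\tag{2.6}$$
with $x(0,y)=y$ and $v(t)=v_0$ for $t\le0$. By (2.1), $D_t\operatorname{div}v=-\triangle p-(\nabla_iu^j)\nabla_jv^i=0$. Hence
$$\operatorname{div}v=0.\tag{2.7}$$

**Lemma 2.2.** *The problem (2.4)–(2.6) has a solution with $\kappa>0$ on an interval $[0,t_\varepsilon)$, where either $t_\varepsilon=\infty$ or $\min_y\kappa\to0$ as $t\to t_\varepsilon$. The functions $x,u,v,p$ are continuous in $t$ with values in $C^\infty(\overline\Omega)$, and smooth in $(t,y)$ on each interval $[j\varepsilon,(j+1)\varepsilon]\cap[0,t_\varepsilon)$.*

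*Proof.* Suppose the solution is known up to time $j\varepsilon$. Then $v(t-\varepsilon)$ is a known smooth function on $[j\varepsilon,(j+1)\varepsilon]$. The restriction of (2.4) to $\Gamma$ is the heat equation
$$D_tx-\varepsilon\triangle_\Gamma x=v(t-\varepsilon).\tag{2.8}$$
By (B) it determines $x|_\Gamma$, and hence $Lx$, on the whole interval. Integrating (2.4) in time gives $x$ in $\overline\Omega$.

With $x$ and $u$ known, (2.5)–(2.6) take the form $D_tv=B(t)v$, as long as $\kappa>0$. By (A), $B(t)$ is a bounded linear operator on $H^k$ for every $k\ge1$. It depends smoothly on $t$, because inversion of bounded operators is a smooth map. This linear ordinary differential equation has a unique solution in every $H^k$, so $v$ and $p$ are smooth.

If $\min_y\kappa$ reaches zero we stop, and otherwise we go on to the next interval. Since $x$ and $v$ are continuous at the times $j\varepsilon$, so are $u$ and $p$. ∎

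Fix $0<\delta\le1$ so small that $\|x-y\|_{(6)}\le\delta$ implies that $x-y$ has Lipschitz constant at most $1/2$ on $\overline\Omega$. Then $x$ is an embedding, $|\partial x/\partial y-I|\le1/2$ and $\kappa\ge2^{-n}$. We will estimate the solution while
$$\|x-y\|_{(6)}+\|v-v_0\|_{(6)}\le\delta.\tag{2.9}$$

**Proposition 2.3.** *There are constants $0<T_0\le1$ and $C_k$, $k\ge3$, depending only on $\Omega$, $v_0$ and $c_0$, with the following property. If $\varepsilon\le T_0$, $T'\le T_0$, and the solution exists and satisfies (2.9) on $[0,T']$, then on this interval*
$$\|x\|_k+\|u\|_k+\|v\|_k+\|p\|_k\le C_k\qquad\text{for all }k\ge3.$$

In sections 3–6 we assume that (2.9) holds on $[0,T']$, with $T'\le1$. Constants $C$ may depend on $\Omega$, $v_0$, $c_0$ and the number of derivatives taken, but never on $\varepsilon$, $t$ or $T'$.

## 3. The $L^\infty$ estimates and the physical condition

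Since $p|_\Gamma=0$, on $\Gamma$ we have
$$\kappa\nabla p=-\gamma\,\nu,\qquad\text{where }\gamma=-\kappa\,(\partial_a\rho)\,\partial_ap.\tag{3.1}$$

**Lemma 3.1.** *We have*
$$\|u\|_{(4)}+\|p\|_{(5)}+\|D_tv\|_{(4)}+\|D_tp\|_{(3)}\le C,\qquad\|v-u\|_{(4)}\le C\varepsilon.\tag{3.2}$$
*There is $0<T_0\le1$, depending only on $\Omega$, $v_0$ and $c_0$, such that for $\varepsilon,t\le T_0$,*
$$\gamma\ge c_0/2,\qquad\nabla_{\mathcal N}p\le-c_0/2\qquad\text{on }\Gamma.\tag{3.3}$$

*Proof.* By (2.9), $\triangle$ is uniformly elliptic and its coefficients are bounded in $C^{4,1/2}$. By (A), $\|Lf\|_{(j)}\le C\|f\|_{(j+2)}$ for $j\ge2$. Hence (2.4), (2.6) and (2.5) bound in turn $\|u\|_{(4)}$, $\|p\|_{(5)}$ and $\|D_tv\|_{(4)}$. The bound for $v-u=v(t)-v(t-\varepsilon)-\varepsilon Lx$ follows.

Next, $D_tu=D_tv(t-\varepsilon)+\varepsilon Lu$ is bounded in $C^{2,1/2}$. By (2.1),
$$\triangle D_tp=-D_t\big((\nabla_iu^j)\nabla_jv^i\big)+(\triangle u^j)\nabla_jp+2(\nabla_iu^j)\nabla_i\nabla_jp.$$
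The right side is bounded in $C^{1,1/2}$, and $D_tp|_\Gamma=0$. So $\|D_tp\|_{(3)}\le C$.

At $t=0$ we have $x=y$ and $u=v_0+\varepsilon Ly$, so $\|p-p_0\|_{(2)}\le C\varepsilon$. Thus $\gamma$ and $-\nabla_{\mathcal N}p=\gamma|\nu|/\kappa$ are initially at least $c_0-C\varepsilon$. Their time derivatives are bounded, by (3.2), so both remain at least $c_0-C(\varepsilon+t)$. ∎

From now on $\varepsilon,T'\le T_0$.

## 4. Tangential vector fields, commutators, the curl and the divergence

Let $\mathcal S$ be the finite family of vector fields
$$(\partial_a\rho)\,\partial_b-(\partial_b\rho)\,\partial_a,\qquad\rho\,\partial_a,\qquad1\le a,b\le n.$$
They are tangent to $\Gamma$ and commute with $D_t$. They span $\mathbb R^n$ at interior points, and the tangent space of $\Gamma$ at boundary points. We write $S^I$ for a product of $|I|$ fields from $\mathcal S$, and $Z^I$ for a product of $|I|$ fields from $\mathcal S\cup\{\partial_1,\dots,\partial_n\}$. They act on vectors componentwise.

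In this section constants may also depend on a bound for the $C^2$ norms of $f$ and $F$. We apply the results only to $v$, $p$ and $\nabla p$, for which (2.9) and (3.2) give such a bound. Note that $1\le C\|x\|_1$, so additive constants can be absorbed in norms of $x$. In particular, for $m\ge1$, (D) gives
$$\|\nabla f\|_{m-1}\le C(\|f\|_m+\|x\|_m),\qquad\|f\|_m\le C(\|\nabla f\|_{m-1}+\|x\|_m).\tag{4.1}$$

**Lemma 4.1.** *Let $|I|=m\ge1$ and $w=Z^Ix$. Then*
$$\|Z^I\nabla f-\nabla(Z^If-w\cdot\nabla f)\|_0\le C(\|x\|_m+\|f\|_m),\tag{4.2}$$
$$\|Z^I\nabla f-\nabla Z^If\|_0\le C(\|x\|_{m+1}+\|f\|_m).\tag{4.3}$$

*Proof.* Write $\nabla f=\Phi(U)$, where $U=(\partial x,\partial f)$ and $\Phi(A,\xi)=(A^{-1})^T\xi$. The difference $Z^I\Phi(U)-\Phi'(U)Z^IU$ is a sum of terms
$$\Phi^{(r)}(U)(Z^{I_1}U,\dots,Z^{I_r}U),\qquad r\ge2,\quad|I_l|\ge1,\quad\textstyle\sum_l|I_l|=m.$$
In each term at most $m-2$ derivatives fall on the bounded function $\partial U$. By (D), its $L^2$ norm is at most $C(\|x\|_m+\|f\|_m)$. The same bound holds for $Z^IU-(\partial w,\partial Z^If)$, which contains at most $m$ derivatives of $x$ and $f$. Differentiating the inverse matrix gives
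$$\Phi'(U)(\partial w,\partial Z^If)=\nabla Z^If-(\nabla w^j)\nabla_jf.$$
Therefore
$$\|Z^I\nabla f-\nabla Z^If+(\nabla w^j)\nabla_jf\|_0\le C(\|x\|_m+\|f\|_m).$$
Both claims follow, since $\nabla f$ and $\nabla\nabla f$ are bounded. ∎

**Lemma 4.2.** *For a vector field $F$ and $m\ge2$,*
$$\|F\|_m\le C\Big(\|\operatorname{div}F\|_{m-1}+\|\operatorname{curl}F\|_{m-1}+\sum_{|I|=m}\|S^IF\|_0+\|x\|_m\Big).$$

*Proof.* Every vector field $G$ satisfies the pointwise inequality
$$|\partial G|\le C\Big(|\operatorname{div}G|+|\operatorname{curl}G|+\sum_{S\in\mathcal S}|SG|\Big).\tag{4.4}$$
Indeed, $SG=(Sx^i)\nabla_iG$, so the right side is a seminorm of the matrix $\nabla G$. It depends continuously on $y$ and $\partial x/\partial y$, which range over a compact set. If it vanishes, then $\nabla G$ is symmetric, trace free and of rank at most one, hence zero. Compactness gives (4.4).

Let $N_j$ be the sum of $\|\partial^\alpha S^IF\|_0$ over $|\alpha|=j$ and $|I|=m-j$. For $1\le j\le m$, apply (4.4) to $G=\partial^\beta S^IF$ with $|\beta|=j-1$ and $|I|=m-j$. Commute $\partial^\beta S^I$ with the divergence and the curl by (4.3), and commute $S$ with $\partial^\beta$. This gives
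$$N_j\le C\big(N_{j-1}+\|\operatorname{div}F\|_{m-1}+\|\operatorname{curl}F\|_{m-1}+\|F\|_{m-1}+\|x\|_m\big).$$
Iterating, we obtain the lemma with an additional term $C\|F\|_{m-1}$. This term is absorbed by (C), since $\|F\|_0\le C$. ∎

## 5. The $L^2$ estimates for the coordinate, the pressure and the curl

Fix $k\ge3$ and put
$$M=\|x\|_k+\|u\|_k+\|v\|_k,\qquad Y(t)=1+\int_0^t\|v\|_k^2\,d\tau.$$
Our goal is the inequality $\|v(t)\|_k^2\le CY(t)$. Since $v=v_0$ for negative times, we have $\int_0^t\|v(\tau-\varepsilon)\|_k^2\,d\tau\le CY(t)$.

**Lemma 5.1.** *We have*
$$\|x(t)\|_k^2+\varepsilon|x(t)|_k^2+\int_0^tM^2\,d\tau\le CY(t).$$

*Proof.* Let $s=k-1/2$. Taking the square of the norm $|\cdot|_s$ of both sides of (2.8) gives
$$|u|_s^2+\varepsilon^2|\triangle_\Gamma x|_s^2+\varepsilon\frac d{dt}\big(|x|_{s+1}^2-|x|_s^2\big)=|v(t-\varepsilon)|_s^2.$$
Integrating and using the trace inequality, we get
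$$\varepsilon\big(|x(t)|_{s+1}^2-|x(t)|_s^2\big)+\int_0^t\varepsilon^2|\triangle_\Gamma x|_s^2\,d\tau\le CY(t),\tag{5.1}$$
where both terms on the left are nonnegative. By (A), $\|Lx\|_k\le C|\triangle_\Gamma x|_s$. So (2.4) gives $\int_0^t\|u\|_k^2\,d\tau\le CY(t)$, and hence $\|x(t)\|_k^2\le CY(t)$. Finally, (5.1) and the trace inequality give $\varepsilon|x|_k^2\le\varepsilon|x|_{s+1}^2\le CY$. ∎

**Lemma 5.2.** *We have $\|p\|_k+\|D_tv\|_{k-1}\le CM$.*

*Proof.* By (2.6) and (D), $\|\triangle p\|_{k-1}\le CM$. Let $|I|=k-1$, $q=S^Ip$ and $F=S^I\nabla p$. By (4.1), and by (4.3) applied to $p$ and to $\nabla p$,
$$\|F-\nabla q\|_0\le C(M+\|p\|_{k-1}),\qquad\|F\|_0+\|\operatorname{div}F\|_0\le C(M+\|p\|_k).$$
Since $q|_\Gamma=0$, (2.2) gives
$$\int_\Omega|F|^2\kappa\,dy=\int_\Omega\big(F\cdot(F-\nabla q)-q\operatorname{div}F\big)\kappa\,dy\le C(M+\|p\|_{k-1})(M+\|p\|_k).$$
Now apply Lemma 4.2 with $m=k-1$ to $\nabla p$, whose curl vanishes. With (4.1) we obtain
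$$(M+\|p\|_k)^2\le C(M+\|p\|_{k-1})(M+\|p\|_k).$$
Thus $\|p\|_k\le C(M+\|p\|_{k-1})$, and (C) absorbs the last term. The bound for $D_tv=-\nabla p$ follows from (4.1). ∎

**Lemma 5.3.** *We have $\|\operatorname{curl}v(t)\|_{k-1}^2\le CY(t)$.*

*Proof.* By (2.1) and (2.5),
$$D_t(\operatorname{curl}v)_{ij}=-(\nabla_iu^l)\nabla_lv^j+(\nabla_ju^l)\nabla_lv^i.$$
By (D), the $H^{k-1}$ norm of the right side is at most $CM$. Integrate and use Lemma 5.1. ∎

The last lemma of this section measures the error caused by the delay.

**Lemma 5.4.** *Let $e(t)=v(t)-v(t-\varepsilon)$. Then $\varepsilon^{-1}\int_0^t|e|_{k-1}^2\,d\tau\le CY(t)$.*

*Proof.* By (C),
$$\varepsilon^{-1}|e|_{k-1}^2\le\varepsilon^{-1}|e|_{k-3/2}\,|e|_{k-1/2}\le C\big(\|e/\varepsilon\|_{k-1}^2+\|e\|_k^2\big).$$
The integral of $\|e\|_k^2$ is at most $CY$. The function $e/\varepsilon$ is the mean of $D_tv$ over $[t-\varepsilon,t]$, and $D_tv=0$ for negative times. Hence, by Lemmas 5.2 and 5.1,
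$$\int_0^t\|e/\varepsilon\|_{k-1}^2\,d\tau\le\int_0^t\|D_tv\|_{k-1}^2\,d\tau\le CY(t).\qquad∎$$

## 6. The energy estimate for tangential derivatives

Let $|I|=k$ and set
$$w=S^Ix,\qquad V=S^Iv-w\cdot\nabla v,\qquad P=S^Ip-w\cdot\nabla p,\qquad h=\nu\cdot w.$$
Here $V$ and $P$ are the good unknowns. The energy is
$$E=\int_\Omega|V|^2\kappa\,dy+\int_\Gamma\gamma h^2\,d\sigma.$$
It is continuous and piecewise smooth in $t$, and $E(0)\le C$. By (3.3) it controls $\|V\|_0^2+|h|_0^2$.

**Lemma 6.1.** *We have $E(t)\le CY(t)$.*

*Proof.* We start in the interior. By (2.5),
$$D_tV+\nabla P=(\nabla P-S^I\nabla p)-(S^Iu)\cdot\nabla v-w\cdot D_t\nabla v.$$
The functions $\nabla v$ and $D_t\nabla v$ are bounded, by (2.9), (2.1) and (3.2). Apply (4.2) to $p$ and to the components of $v$, and use (2.7) and Lemma 5.2. This gives
$$\|D_tV+\nabla P\|_0+\|\operatorname{div}V\|_0+\|V\|_0+\|P\|_0\le CM.$$
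On $\Gamma$ we have $S^Ip=0$, so $\kappa P=\gamma h$ by (3.1). Since $D_t\kappa$ is bounded, integration by parts with (2.2) yields
$$\frac12\frac d{dt}\int_\Omega|V|^2\kappa\,dy+\int_\Gamma\gamma h\,(\nu\cdot V)\,d\sigma\le CM^2.\tag{6.1}$$

Next we compute $\nu\cdot V$ on $\Gamma$. By (2.1), $D_t\nu_i=-(\nabla_iu^j)\nu_j$. Therefore $D_th=\nu\cdot(S^Iu-w\cdot\nabla u)$, and
$$\nu\cdot V=D_th+\nu\cdot S^I(v-u)-\nu\cdot\big((w\cdot\nabla)(v-u)\big).$$
On $\Gamma$ we have $v-u=e-\varepsilon\triangle_\Gamma x$, and $S^I$ restricts to a differential operator on $\Gamma$. Hence
$$\nu\cdot V=D_th-\varepsilon\triangle_\Gamma h+R,\tag{6.2}$$
where, with $\nabla_\Gamma$ the gradient on $\Gamma$,
$$R=\nu\cdot S^Ie+\varepsilon\Big(2\nabla_\Gamma\nu_i\cdot\nabla_\Gamma w^i+(\triangle_\Gamma\nu)\cdot w+\nu\cdot[\triangle_\Gamma,S^I]x\Big)-\nu\cdot\big((w\cdot\nabla)(v-u)\big).$$

We estimate $R$ in $H^{-1}(\Gamma)$. Multiplication by a $C^1$ function is bounded on $H^1(\Gamma)$, hence on $H^{-1}(\Gamma)$, and $\nu$ is bounded in $C^2$. So the first term has norm at most $C|e|_{k-1}$. The large parenthesis contains at most $k+1$ tangential derivatives of $x$, with coefficients bounded in $C^1$, so its norm is at most $C|x|_k$. In the last term $|\nabla(v-u)|\le C\varepsilon$ by (3.2), and $|w|_0\le C|x|_k$. Thus
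$$|R|_{-1}\le C\big(|e|_{k-1}+\varepsilon|x|_k\big).\tag{6.3}$$

Now insert (6.2) in the boundary integral in (6.1). By Lemma 3.1, $\gamma\ge c_0/2$, and $\gamma$, $\nabla_\Gamma\gamma$ and $D_t\gamma$ are bounded. The three resulting terms therefore satisfy
$$\begin{aligned}
\int_\Gamma\gamma h\,D_th\,d\sigma&\ge\frac12\frac d{dt}\int_\Gamma\gamma h^2\,d\sigma-C|h|_0^2,\\
-\varepsilon\int_\Gamma\gamma h\,\triangle_\Gamma h\,d\sigma=\varepsilon\int_\Gamma\nabla_\Gamma(\gamma h)\cdot\nabla_\Gamma h\,d\sigma&\ge\frac{c_0}4\,\varepsilon|h|_1^2-C|h|_0^2,\\
\int_\Gamma\gamma h\,R\,d\sigma\ge-C|h|_1|R|_{-1}&\ge-\frac{c_0}4\,\varepsilon|h|_1^2-C\varepsilon^{-1}|R|_{-1}^2.
\end{aligned}$$
When we add them, the terms with $|h|_1^2$ cancel. With (6.1) and (6.3) we conclude that
$$\frac{dE}{dt}\le CE+C\big(M^2+\varepsilon^{-1}|e|_{k-1}^2+\varepsilon|x|_k^2\big).$$
By Lemmas 5.1 and 5.4, the integral of the last parenthesis over $[0,t]$ is at most $CY(t)$. Grönwall's inequality completes the proof. ∎

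*Proof of Proposition 2.3.* By Lemmas 6.1 and 5.1, for each $|I|=k$,
$$\|S^Iv\|_0^2\le C(E+\|x\|_k^2)\le CY.$$
Lemma 4.2, together with (2.7) and Lemmas 5.1 and 5.3, now gives
$$Y'=\|v\|_k^2\le CY.$$
Since $Y(0)=1$, both $Y$ and $\|v\|_k$ are bounded. So is $\|x\|_k$, by Lemma 5.1. This holds for every $k\ge3$ on the same time interval. Since $\|Lx\|_k\le C\|x\|_{k+2}$, (2.4) then bounds $\|u\|_k$, and Lemma 5.2 bounds $\|p\|_k$. ∎

## 7. Existence for Euler's equations

*Proof of Theorem 2.1.* Let $\varepsilon\le T_0$. Let $T_\varepsilon$ be the first time in $[0,T_0]$ at which equality holds in (2.9), or $T_0$ if there is none. Since (2.9) keeps $\kappa\ge2^{-n}$, Lemma 2.2 shows that the approximate solution exists on $[0,T_\varepsilon]$.

On this interval, Proposition 2.3 and Sobolev's lemma give
$$\|D_tx\|_{(6)}+\|D_tv\|_{(6)}=\|u\|_{(6)}+\|\nabla p\|_{(6)}\le C_*,$$
with $C_*$ independent of $\varepsilon$. So the left side of (2.9) is at most $C_*t$, and
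$$T_\varepsilon\ge T:=\min(T_0,\delta/C_*)>0.$$

On $[0,T]$ the functions $x,v,p$ are bounded in every $H^k$, uniformly in $\varepsilon$. By (3.2) they are also uniformly Lipschitz in $t$ with values in $L^2$. By the Arzelà–Ascoli theorem, (C) and a diagonal argument, they converge in $C([0,T];H^k)$ for every $k$, along a sequence $\varepsilon\to0$. Moreover, $\|u-v\|_{(4)}\le C\varepsilon$.

We can therefore pass to the limit in (2.6), in (2.7), and in the time integrals of (2.4) and (2.5). The limit solves (2.3) and
$$\triangle p=-(\nabla_iv^j)\nabla_jv^i.\tag{7.1}$$
It also satisfies (2.9) and (3.3). Hence $x(t,\cdot)$ is an embedding and $\nabla_{\mathcal N}p\le-c_0/2$.

It remains to check smoothness in time. Suppose that $x,v\in C^m([0,T];H^k)$ for all $k$, which we know for $m=0$. By (7.1), (A) and the smoothness of inversion, the same is true of $p$. Then (2.3) shows that $x,v\in C^{m+1}([0,T];H^k)$ for all $k$. By induction, $x,v,p\in C^\infty([0,T]\times\overline\Omega)$. ∎
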